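\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\hardy}{\mathbb{H}^2_d}
\newcommand{\vN}{\mathrm{vN}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\ran}{Ran}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{An elementary proof of the non-commutative F\&M Riesz Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
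\maketitle

\begin{abstract}
We give a short, self-contained proof of the non-commutative (NC) F\&M Riesz
theorem of Jury, Martin and Timko, which states that an analytic functional on
the free disk operator system has no von Neumann part. The theorem is deduced
from a single lemma on invariant subspaces of row isometries. We use neither the
Lebesgue decomposition and order theory of NC measures, nor the structure theory
of free semigroup algebras. The one fact we need about von Neumann type, due to
Kennedy, is given a direct Hilbert space proof.
\end{abstract}

\section{Introduction}

A complex measure on the unit circle whose positive moments all vanish has no
singular part. This is the theorem of F. and M. Riesz \cite{Riesz}. Since the work
of Helson and Lowdenslager \cite{HL,HL2} (see also \cite[Chapter 4]{Hoff}) it has
been understood as a piece of Hilbert space geometry: the spectral measure of a
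wandering vector is a multiple of Lebesgue measure, so such a vector is orthogonal
to the singular part of an isometry.

In several non-commuting (NC) variables, the shift is replaced by the $d$-tuple
$L=(L_1,\dots,L_d)$ of \emph{left free shifts} on the full Fock space. Measures are
replaced by \emph{NC measures}, the bounded functionals on the operator system
spanned by the words in $L$ and their adjoints. A positive NC measure has a
Gelfand--Naimark--Segal (GNS) row isometry. By a theorem of Kennedy
\cite{MK-rowiso}, a row isometry splits into pure, absolutely continuous Cuntz,
dilation--type and von Neumann--type summands, and the last of these determines the
\emph{von Neumann part} of the measure. Jury, Martin and Timko proved that this
part vanishes for every \emph{analytic} NC measure, \emph{i.e.} one that
annihilates all non-empty words in $L$ \cite[Theorem 5.5]{JMT}.

Their proof starts from the NC Lebesgue decomposition of \cite{JM-ncld}. It studies
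how each type behaves under sums and domination of positive NC measures, shows that
von Neumann type is preserved by a backward shift, and then removes the moments
inductively. It relies on the structure theorem of Davidson--Katsoulis--Pitts
\cite{DKP}, the theory of absolute continuity of Davidson--Li--Pitts \cite{DLP},
and two theorems that Kennedy obtained by dual algebra methods
\cite{MK-wand,MK-rowiso}. The closest other result is an earlier theorem of
Clou\^atre, Martin and Timko on analytic functionals on the Cuntz algebra
\cite[Theorem A]{CMT}, which is based on the polar decomposition in the second
dual. An F\&M Riesz theorem of a different kind, for functionals on a
non-self-adjoint algebra, appears in \cite{KY}.

In this paper we prove the theorem of \cite{JMT}, for every $d\geq 1$, without any
of these results. We work with the vectors whose orbit under a row isometry is a
Bessel sequence, and with the largest reducing projection $P$ that annihilates
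them. A few lines in the spirit of Helson and Lowdenslager show that $P$ maps any
invariant subspace $\cM$ onto a \emph{reducing} subspace contained in $\cM$
(Lemma \ref{key}). Applied to a single subspace, this removes all moments at once
(Theorem \ref{main}). It remains to know that $P$ is the projection onto the von
Neumann summand. This could be quoted from \cite{DLP,MK-rowiso}, as in
\cite{JMT}. So that no difficulty is left in a citation, we prove it from the
definitions (Proposition \ref{type}). The relationship with earlier arguments is
described in Remarks \ref{credit} and \ref{relate}. Section \ref{example}, which is
not part of the proof, shows that one of the order properties we bypass does not
hold as stated in the January 2022 version of \cite{JMT}.

\section{Background and Notation}

Inner products are linear in the second argument, and subspaces are closed. Let
$\F^d$ be the set of words in the letters $1,\dots,d$, with empty word
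$\varnothing$ and length $|\alpha|$. For $\alpha=i_1\cdots i_n$ and a $d$-tuple
$T$, put $T^\alpha=T_{i_1}\cdots T_{i_n}$ and $T^{\alpha*}=(T^\alpha)^*$. The Fock
space $\hardy$ is the Hilbert space with orthonormal basis
$\{\fz^\alpha\}_{\alpha\in\F^d}$, where $\fz^\varnothing=1$, and
$L_k\fz^\alpha=\fz^{k\alpha}$. The norm $\|p\|$ of a free polynomial is always its
norm in $\hardy$. The \emph{free disk system} $\mathscr{A}_d$ is the norm-closed
span of all $L^\alpha$ and $L^{\alpha*}$, and an \emph{NC measure} is an element of
its dual $\mathscr{A}_d^\dag$.

A \emph{row isometry} on $\cH$ is a tuple $\Pi=(\Pi_1,\dots,\Pi_d)$ with
$\Pi_j^*\Pi_k=\delta_{j,k}I$. In particular,
\begin{equation}\label{words}
\Pi^{\alpha*}\Pi^\beta=0\quad\text{unless one of $\alpha,\beta$ is an initial
segment of the other.}
\end{equation}
It is \emph{Cuntz} if $\sum_k\Pi_k\Pi_k^*=I$. We write $\pi$ for the unital
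$*$-representation of $\mathscr{E}_d=C^*(L_1,\dots,L_d)$ with $\pi(L_k)=\Pi_k$
\cite{Cuntz,Pop-dil}. The GNS construction attaches to each positive NC measure
$\lambda$ a row isometry $\Pi_\lambda$ and a vector $e_\lambda$, cyclic for the
polynomials in $\Pi_\lambda$, such that
$\lambda(b)=\ip{e_\lambda}{\pi_\lambda(b)e_\lambda}$ for $b\in\mathscr{A}_d$. These
properties determine the pair up to unitary equivalence.

\subsection{The von Neumann summand}

For $d\geq2$, a row isometry is of \emph{von Neumann type} if the unital algebra it
generates has self-adjoint closure in the weak operator topology. For $d=1$ the
term means, as in \cite{JMT}, a unitary with singular spectral measure. The
\emph{von Neumann summand} of $\Pi$ is its restriction to the largest reducing
subspace on which it is of von Neumann type, and $P_{\vN}$ is the projection onto
this subspace. (Its existence is reproved in Proposition \ref{type}.) The
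\emph{von Neumann part} of a positive NC measure $\lambda$ is
\[
\lambda_{\vN}(b):=\ip{e_\lambda}{\pi_\lambda(b)P_{\vN}\,e_\lambda},\qquad
b\in\mathscr{A}_d .
\]

\section{Bessel vectors and invariant subspaces}

Throughout this section $\Pi$ is a row isometry on $\cH$.

\begin{defn}
A vector $x\in\cH$ is a \emph{Bessel vector} if there is a constant $C$ with
$\|p(\Pi)x\|\leq C\|p\|$ for all free polynomials $p$. Let $\cB$ be the set of
Bessel vectors, and let $P$ be the orthogonal projection whose kernel is the
smallest reducing subspace containing $\cB$.
\end{defn}

These are the images of $1$ under the intertwiners of \cite{DLP}, and $P$ is
modelled on \cite[Lemma 3.10]{JMT}. It is immediate that $\cB$ is a linear
manifold, mapped into itself by each $\Pi_k$ and by every bounded operator that
commutes with $\Pi_1,\dots,\Pi_d$. A vector in a finite direct sum is Bessel
exactly when its components are, so the projection $P$ of the sum is the direct sum
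of those of the summands. Finally, $\cB$ contains every \emph{wandering} vector,
that is, every $w$ with $w\perp\Pi^\alpha w$ for all $\alpha\neq\varnothing$.
Indeed, $\|p(\Pi)w\|=\|w\|\,\|p\|$ by \eqref{words}.

\begin{lemma}\label{key}
If $\cM$ is an invariant subspace for $\Pi$, then $P\cM$ is a reducing subspace and
$P\cM\subseteq\cM$.
\end{lemma}

\begin{proof}
Let $Q$ be the projection onto $\cM$. Then $Q-\sum_k\Pi_kQ\Pi_k^*$ is the
projection onto $\cM\ominus\bigoplus_k\Pi_k\cM$. This space consists of wandering
vectors, so $P$ annihilates it. Hence $A:=PQ$ satisfies
\[
A=\sum_k\Pi_kA\Pi_k^* .
\]
Multiplying by $\Pi_j$ on the right, or by $\Pi_j^*$ on the left, shows that $A$
commutes with $\Pi_j$ and $\Pi_j^*$. Thus $\ker A$ is reducing, and it contains
$\cB$ because $A\cB\subseteq\cB\cap\ran P=\{0\}$. So $\ker A\supseteq\ker P$, which
says that $PQ=PQP$. Taking adjoints gives $PQ=QP$. Therefore $A$ is a reducing
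projection, with range $P\cM\subseteq\cM$.
\end{proof}

\subsection{Identification of the projection}

We now show that $P=P_{\vN}$. For $x\in\cB$, the map $p\mapsto p(\Pi)x$ extends to
a bounded operator from $\hardy$ to $\cH$. Its adjoint sends $y\in\cH$ to
\[
[x,y]:=\sum_{\alpha\in\F^d}\ip{\Pi^\alpha x}{y}\,\fz^\alpha\ \in\hardy .
\]
The point is to solve the equation $[x,y]=1$ by successive approximation. The next
lemma supplies the corrections.

\begin{lemma}\label{long}
Let $d\geq2$, let $u\in\cB$ be a unit vector, and put $v_n=\Pi_2\Pi_1^nu$. For any
$x\in\Pi_2\cB$, $y\in\cH$ and free polynomial $q$, the following hold in the norm
of $\hardy$ as $n\to\infty$:
\begin{enumerate}
\item[(i)] $[v_n,y]\to0$;
\item[(ii)] $[v_n,q(\Pi)v_n]\to q$, and hence
$\|q(\Pi)v_n\|^2=\ip{q}{[v_n,q(\Pi)v_n]}\to\|q\|^2$;
\item[(iii)] $\limsup\|[x,q(\Pi)v_n]\|\leq\|q(L)\|\,\|[x,u]\|$.
\end{enumerate}
\end{lemma}

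\begin{proof}
We have $\|[v_n,y]\|^2\leq\sum_{|\alpha|>n}|\ip{\Pi^\alpha u}{y}|^2$, the tail of a
convergent series. This is (i). Next, for $g\in\Pi_2\cB$ and any word $\gamma$,
\begin{equation}\label{formula}
[g,\Pi^\gamma v_n]=L^\gamma L_2L_1^n\,[g,u]
+\sum_{\alpha\beta=\gamma}\ip{g}{\Pi^\beta v_n}\,\fz^\alpha .
\end{equation}
Indeed, the coefficient of $\fz^\alpha$ on the left is
$\ip{\Pi^\alpha g}{\Pi^{\gamma21^n}u}$. The words $\alpha$ that begin with
$\gamma21^n$ give the first term on the right, and the initial segments of $\gamma$
give the second. By \eqref{words}, the only other words to consider are
$\alpha=\gamma21^j$ with $0\leq j<n$. These give $\ip{g}{\Pi_1^{n-j}u}$, which is
$0$ since $g\in\ran\Pi_2$.

Take $g=v_n$. The first term of \eqref{formula} tends to $0$ by (i). The sum equals
$\fz^\gamma$ once $n\geq|\gamma|$: if $1\leq|\beta|\leq n$, the words $21^n$ and
$\beta21^n$ differ in position $|\beta|+1$, so $v_n\perp\Pi^\beta v_n$. By
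linearity, (ii) follows.

Take $g=x$. The sum tends to $0$ by (i), since
$|\ip{x}{\Pi^\beta v_n}|\leq\|[v_n,x]\|$. By linearity,
$[x,q(\Pi)v_n]-q(L)L_2L_1^n[x,u]\to0$, and (iii) follows.
\end{proof}

\begin{lemma}\label{solve}
Let $d\geq2$. If $\Pi$ is Cuntz and $\cB$ is dense in $\cH\neq\{0\}$, then there
are $x,y\in\cH$ with $\ip{\Pi^\alpha x}{y}=\delta_{\alpha,\varnothing}$ for all
$\alpha\in\F^d$.
\end{lemma}

\begin{proof}
Call $(x,y)\in\Pi_2\cB\times\cH$ an \emph{$\eps$-solution} if
$\|1-[x,y]\|<\eps^2$. Given one, we will find an $\eps/2$-solution $(x',y')$ with
$\|x'-x\|\leq\eps$ and $\|y'-y\|\leq\eps$. Starting from the $2$-solution $(0,0)$,
this yields a Cauchy sequence in $\cH\times\cH$ whose limit is the required pair.

Truncating $1-[x,y]$ gives a polynomial $q$ with $\|q\|<\eps^2$ and
$\|1-[x,y]-q\|<\eps^2/8$. The bounded operator $[x,\cdot\,]$ is not bounded below.
Indeed, for a unit vector $h$ the Cuntz relation gives
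\[
\sum_{|\beta|=N}\|\Pi^{\beta*}h\|^2=1,\qquad\text{whereas}\qquad
\sum_{|\beta|=N}\|[x,\Pi^{\beta*}h]\|^2
=\sum_{|\alpha|\geq N}|\ip{\Pi^\alpha x}{h}|^2\longrightarrow0
\]
as $N\to\infty$. Since $\cB$ is dense, there is therefore a unit vector $u\in\cB$
with $\|q(L)\|\,\|[x,u]\|<\eps^3/8$. With $v_n$ as in Lemma \ref{long}, put
$x'=x+\eps v_n\in\Pi_2\cB$ and $y'=y+\eps^{-1}q(\Pi)v_n$. Then $\|x'-x\|=\eps$ and
\[
[x',y']=[x,y]+\eps[v_n,y]+[v_n,q(\Pi)v_n]+\eps^{-1}[x,q(\Pi)v_n].
\]
For large $n$, Lemma \ref{long} gives $\|1-[x',y']\|<\eps^2/8+\eps^2/8$ and
$\|y'-y\|<\eps$.
\end{proof}

\begin{prop}[Davidson--Li--Pitts, Kennedy]\label{type}
A row isometry is of von Neumann type if and only if $\cB=\{0\}$. Consequently,
$P_{\vN}$ exists and equals $P$ for every row isometry.
\end{prop}

\begin{proof}
Let $d\geq2$, and suppose that $\cB=\{0\}$. Then $P=I$ for the direct sum of any
finite number of copies of $\Pi$, so by Lemma \ref{key} the cyclic invariant
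subspaces of this sum are reducing. Thus, given $h_1,\dots,h_r\in\cH$, the tuple
$(\Pi_k^*h_i)_i$ is a limit of tuples $(p(\Pi)h_i)_i$. In other words, each
$\Pi_k^*$ is a strong limit of polynomials in $\Pi$, and $\Pi$ is of von Neumann
type.

Conversely, if $\Pi$ is of von Neumann type, then all its invariant subspaces are
reducing. Suppose that the invariant subspace $\cK=\overline{\cB}$ is non-zero. The
invariant subspace $\bigoplus_k\Pi_k\cK$ contains $\Pi_1^*\Pi_1\cK=\cK$, so
$\Pi|_{\cK}$ is Cuntz. Let $x,y\in\cK$ be given by Lemma \ref{solve}. The invariant
subspace $\bigvee_{\alpha\neq\varnothing}\Pi^\alpha x$ is orthogonal to $y$ and
contains $\Pi_1^*\Pi_1x=x$. This contradicts $\ip{x}{y}=1$.

Let $d=1$. The spectral measure of a Bessel vector for a unitary has
square--summable Fourier coefficients, so a singular unitary has $\cB=\{0\}$.
Conversely, if $\cB=\{0\}$ then $\Pi$ is unitary, as $\ker\Pi^*$ consists of
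wandering vectors. Were it not singular, the spectral measure of some vector $h$
would restrict, on a suitable Borel set $E$, to a non-zero measure with bounded
Lebesgue density. Then $\chi_E(\Pi)h$ would be a non-zero Bessel vector.

Finally, let $\cN$ reduce $\Pi$. By the above, $\Pi|_{\cN}$ is of von Neumann type
if and only if $\cN\cap\cB=\{0\}$. As the projection onto $\cN$ preserves $\cB$,
this is equivalent to $\cN\perp\cB$, and hence to $\cN\subseteq\ran P$.
\end{proof}

\begin{remark}\label{credit}
The statement of Proposition \ref{type} is known: it follows from
\cite[Theorem 2.7]{DLP} and \cite[Theorem 5.1]{MK-rowiso}. The first paragraph of
the proof is the usual double commutant argument; compare \cite{DKP}. Successive
approximation as in Lemma \ref{solve} is the method of S.~Brown \cite{Brown}, which
Kennedy applied to this problem in \cite{MK-wand,MK-rowiso}. The use of the words
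$21^n$ to make a Bessel vector almost wandering, Lemma \ref{long}(ii), is also
Kennedy's \cite[Section 4]{MK-wand}. He measures errors in a predual, after
identifying the weak-$*$ closed operator system of the row isometry with that of
$L$. We measure them in $\hardy$, and we control the cross term (iii) by keeping
$x$ in the range of $\Pi_2$ and choosing $u$ by means of the Cuntz relation. This
is what makes the operator algebra theory unnecessary.
\end{remark}

\section{Complex and analytic NC measures}

By the Hahn--Banach theorem and the Jordan decomposition on $\mathscr{E}_d$, every
$\mu\in\mathscr{A}_d^\dag$ is a finite linear combination of positive NC measures.
Given such a decomposition, the \emph{von Neumann part} of $\mu$ is defined by
linearity:
\begin{equation}\label{decomp}
\mu=\sum_{j=1}^r c_j\mu_j,\qquad \mu_{\vN}:=\sum_{j=1}^r c_j(\mu_j)_{\vN}.
\end{equation}
The definition in \cite{JMT} uses a \emph{Wittstock decomposition}, which is the
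case $(c_j)=(1,-1,i,-i)$. We do not assume that $\mu_{\vN}$ is independent of the
decomposition; this will be a corollary.

\begin{defn}
An NC measure $\mu$ is \emph{analytic} if $\mu(L^\alpha)=0$ for all
$\alpha\neq\varnothing$.
\end{defn}

\begin{thm}[NC F\&M Riesz Theorem, \cite{JMT}]\label{main}
Let $d\geq1$. If $\mu\in\mathscr{A}_d^\dag$ is analytic, then $\mu_{\vN}=0$ for
every decomposition \eqref{decomp}.
\end{thm}

\begin{proof}
Put $\Pi=\bigoplus_j\Pi_{\mu_j}$, $x=\bigoplus_je_{\mu_j}$ and
$y=\bigoplus_j\overline{c_j}\,e_{\mu_j}$. Since $P$ respects finite direct sums,
Proposition \ref{type} gives
\[
\mu(b)=\ip{y}{\pi(b)x},\qquad\mu_{\vN}(b)=\ip{y}{\pi(b)Px},\qquad
b\in\mathscr{A}_d .
\]
Analyticity says that $y$ is orthogonal to the invariant subspace
$\cM=\bigvee_{\alpha\neq\varnothing}\Pi^\alpha x$. By Lemma \ref{key},
\[
\pi(b)Px=\pi(b)\Pi_1^*\,(P\Pi_1x)\in P\cM\subseteq\cM .
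\]
Hence $\ip{y}{\pi(b)Px}=0$.
\end{proof}

\begin{cor}\label{linear}
The von Neumann part of any NC measure $\mu$ is independent of the decomposition
\eqref{decomp}, and so depends linearly on $\mu$.
\end{cor}

\begin{proof}
The difference of two decompositions of $\mu$ is a decomposition of the analytic NC
measure $0$.
\end{proof}

\begin{remark}\label{relate}
The proof of Theorem \ref{main} applies to any row isometry and any vectors $x,y$
with $y\perp\Pi^\alpha x$ for $\alpha\neq\varnothing$, and it gives
$\ip{y}{\pi(b)P_{\vN}x}=0$ for all $b\in\mathscr{E}_d$. For an analytic measure
$\mu$ on the circle, take $\Pi$ to be multiplication by the variable on
$L^2(|\mu|)$, with $x=1$ and $\overline{y}=d\mu/d|\mu|$. This is the classical
theorem.

We also recover the absence of a von Neumann summand in \cite[Theorem A]{CMT}.
There an analytic functional $\tau\neq0$ on the Cuntz algebra is written as
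$\ip{y}{\pi(\cdot)x}$, with $x$ cyclic for $\pi$ and $\|\tau\|=\|x\|\,\|y\|$. By
the above, $\|\tau\|\leq\|(I-P_{\vN})x\|\,\|y\|$. Hence $P_{\vN}x=0$, and
$P_{\vN}=0$ by cyclicity. That theorem also identifies the restriction of $\Pi$ to
the invariant subspace generated by $x$, which we do not need and do not reprove.
\end{remark}

\section{An example of dilation type}\label{example}

Let $d=2$ and $\cH=\C e\oplus\mathbb{H}^2_2$, where $\|e\|=1$, and write $w$ for
the vector $1\in\mathbb{H}^2_2$. Define a Cuntz row isometry by
\[
\Pi_1e=e,\qquad\Pi_2e=w,\qquad\Pi_k|_{\mathbb{H}^2_2}=L_k .
\]
This is the example of \cite[Section 6]{JMT}. It is irreducible, since $e$ is
cyclic and spans $\ker(I-\Pi_1)$. It is neither pure nor absolutely continuous,
since $\Pi_1^n$ does not tend weakly to $0$, and it is not of von Neumann type,
since $w$ is wandering. It is therefore of dilation type, meaning that it has no
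summand of these three kinds.

As shown in \cite{JMT}, the example prevents one from strengthening
Theorem \ref{main} to weak-$*$ continuity. Indeed, the analytic NC measure
$\ip{e}{\pi(\cdot)w}$ equals $1$ at each term of the weak-$*$ null sequence
$(L_2L_1^n)^*$. The same example gives a reason to avoid the order structure of the
other types. Let $m(b)=\ip{1}{b1}$ denote NC Lebesgue measure, whose GNS row
isometry is the pure row isometry $L$.

\begin{prop}
There are positive NC measures $\lambda_+,\lambda_-$ of dilation type with
$m\leq\lambda_++\lambda_-$.
\end{prop}

\begin{proof}
Put $\lambda_\pm(b)=\ip{e\pm w}{\pi(b)(e\pm w)}$ for $b\in\mathscr{A}_2$. Since
$\Pi_1^n(e\pm w)\to e$ weakly, both vectors $e\pm w$ are cyclic. So the GNS row
isometries of $\lambda_\pm$ are unitarily equivalent to $\Pi$. On the other hand,
\[
\lambda_++\lambda_-=2\ip{e}{\pi(\cdot)e}+2\ip{w}{\pi(\cdot)w}
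=2\ip{e}{\pi(\cdot)e}+2m\geq m. \qedhere
\]
\end{proof}

Thus the positive NC measures of dilation type do not form a hereditary cone,
contrary to the dilation--type assertion of \cite[Theorem 3.18]{JMT} in the version
cited. The corresponding assertion for von Neumann type is correct. By
Corollary \ref{linear} the positive map $\lambda\mapsto\lambda-\lambda_{\vN}$ is
linear, and the positive elements of its kernel are exactly the positive NC
measures of von Neumann type.

\end{document}
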